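\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\def\ord{\operatorname{ord}}
\def\FF{{\mathbf F}}\def\NN{{\mathbf N}}\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}\def\ZZ{{\mathbf Z}}\def\CC{{\mathbf C}}
\def\cO{{\mathcal O}}\def\cM{{\mathcal M}}\def\cA{{\mathcal A}}
\def\Kx{K\{\!\{x\}\!\}}

\begin{document}

\title[Optimal non-archimedean van der Corput Lemma]{The optimal van der Corput Lemma for $p$-adic and $\FF_q((t))$ oscillatory integrals, with Fourier decay and restriction in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

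\begin{abstract}
We determine the order of the best constant in the van der Corput Lemma for analytic phases over a non-archimedean local field. In terms of the Gauss norm $G$ of the phase and the order $k$ of the nonvanishing derivative, it grows like $\log G$ in characteristic zero and like $G^{1/(k(p-1))}$ in characteristic $p\nmid k$. Over $\QQ_p$ and $\FF_q((t))$ our upper and lower bounds agree up to absolute factors, and they do not depend on the number of variables. We also prove the lemma for non-analytic $C^k$ phases, and we remove the hypothesis on the characteristic from the decay and restriction theorems for manifolds of finite type.
\end{abstract}

\maketitle

\section{Introduction}

Much of the Fourier analysis of curved submanifolds of $\RR^n$ rests on one estimate of van der Corput. If $k\ge2$ and $|f^{(k)}|\ge1$ on an interval, then the integral of $\exp(iyf)$ over that interval is $O(|y|^{-1/k})$, with a constant depending on $k$ alone \cite[Chapter VIII]{Stein}. R.~Cluckers \cite[Proposition 3.3]{Cl} carried this over to a non-archimedean local field $K$. For a power series $f$ which converges on the valuation ring $\cO$ and satisfies $|f^{(k)}|\ge1$ there, he proved that
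$$
\Big|\int_{\cO}\psi(yf(x))\,|dx|\Big|\le c\,|y|^{-1/k}.
$$
Here $c$ depends on $k$, on the size $q$ of the residue field, and on the Gauss norm $G=q^g$ of $f-f(0)$. For $k=1$ his proof gives $c=G$. In characteristic $p$ his hypothesis forces $k<p$, and in several variables his constant depends on the dimension as well.

In Theorem \ref{main} we find the true size of $c$. We assume only $|D^kf|\ge1$, where $D^kf=f^{(k)}/k!$ is the Hasse derivative. For $k\ge2$ the best constant is, up to absolute factors,
$$
\begin{array}{ll}
q^{1-1/k}\,(1+g/k)&\text{if }K=\QQ_p,\\[3pt]
q^{1-1/k}\,(1+g/k)+q^{\lfloor g/(p-1)\rfloor/k}&\text{if $K=\FF_q((t))$ and }p\nmid k.
\end{array}
$$
In characteristic $p$ with $p\mid k$ there is no decay at all, so this covers the whole possible range of $k$. The case $k=1$ is settled too. The same upper bounds hold in any number of variables, and the derivative which is bounded below may vary from point to point. For a proper finite extension $K$ of $\QQ_p$ the best constant has order $1+g/k$, uniformly in $k$ and in the dimension. In that case the implied factors depend on $K$. We bound them explicitly and show that they must grow with the ramification, but we do not determine their exact order.

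Analyticity is not essential: Theorem \ref{smooth} treats phases which merely have a Taylor expansion of order $k$. Theorems \ref{decay} and \ref{restr} give the consequences for manifolds of finite type, in every characteristic.

The proof does not use induction on $k$. To each ball we attach the logarithmic size $\lambda$ of the gradient of the rescaled phase, and a number $\delta$ which bounds the degree of its reduction. On passing to a random maximal sub-ball, the expected value of $\delta$ is divided by at least $q$, in any dimension. An induction then bounds the integral by a multiple of $\delta/\lambda$. This bound is linear in $\delta$, so it can be averaged over all balls of the critical radius. The Gauss norm enters through the initial value $\delta\approx g+k$, which explains the logarithm. In characteristic $p$ we remove $p$-th powers from the phase at each step, and this accounts for the second term above.

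\subsection*{}
For polynomial phases over $\QQ_p$, a van der Corput Lemma is due to K.~Rogers \cite{Rogers}. J.~Wright \cite{Wright} obtained finer estimates, also in several variables, with constants depending on the degree and the dimension. Greenblatt \cite{Green} uses related lemmas for analytic functions. Our recursion over residue classes goes back to Hua \cite{Hua}. Cochrane and Zheng \cite{CZ} used it to obtain absolute constants in one variable, and their work essentially contains our upper bound for $K=\QQ_p$, $n=1$, $g=0$; see \cite{CG} for recent developments. To make the recursion independent of the dimension we use the multiplicity Schwartz--Zippel Lemma of \cite{DKSS}. For real polynomials, dimension-free estimates go back to \cite{CW}. The removal of $p$-th powers is classical Artin--Schreier reduction. In the lower bounds we use the iterates of $(x^q-x)/\pi$, familiar from integer-valued polynomials. We also use two devices found in \cite{Wright}: averaging over $y$, and cubics without critical points.

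\section{Preliminaries}

Let $K$ be a non-archimedean local field with valuation ring $\cO$, maximal ideal $\cM=\pi\cO$ and residue field $\FF_q$ of characteristic $p$. We normalize $|\pi|=q^{-1}$ and $\ord\pi=1$, and put $e=\ord p$, so that $e=\infty$ in characteristic $p$. Vectors carry the maximum norm, and $\cO^n$ has measure $1$. A bar denotes reduction modulo $\cM$. Fix a set $\cA\subset\cO^n$ of representatives of $\FF_q^n$.

As in \cite{Cl}, $\psi$ is an additive character which is trivial on $\cM$ and nontrivial on $\cO$. It induces a character $\chi$ of $\FF_q$. Two choices of $\psi$ differ by a unit in the argument. So in characteristic $p$ we may assume that $\psi(\sum b_i\pi^i)$, with $b_i\in\FF_q$, is a nontrivial character of $\FF_p$ evaluated at the trace of $b_0$.

The constants implied by $\ll$ and $\asymp$ are absolute unless a subscript says otherwise. Given $k\ge1$, define integers $T,\tau,\kappa$ as follows. In characteristic $p$ all three are $0$. In characteristic zero,
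$$
T=\Big\lfloor\frac e{p-1}\Big\rfloor,\qquad \kappa=e\lfloor\log_pk\rfloor,\qquad
\tau=\begin{cases}0&\text{if $K=\QQ_p$ with $p$ odd},\\ T+1&\text{otherwise.}\end{cases}
$$
Note that $\tau\ge T$ in all cases.

\subsection{Convergent and reduced power series}

Let $x=(x_1,\dots,x_n)$, and let $\Kx$ be the ring of series $F=\sum a_\alpha x^\alpha$ with $a_\alpha\to0$. For $r\ge1$ put $\|F\|_r=\sup|a_\alpha|r^{|\alpha|}\le\infty$, where $|\alpha|=\sum\alpha_j$. The Gauss norm is $\|F\|=\|F\|_1$. For a tuple of series we take the maximum. These norms are invariant under translation by $\cO^n$. The Hasse derivatives are defined by $F(x+h)=\sum D^\alpha F(x)h^\alpha$.

\begin{definition}
A multi-index is \emph{visible} if its image in $K^n$ is nonzero. A series is \emph{reduced} if all its monomials have visible exponents. If $\nabla F\ne0$, put
$$
\lambda(F)=\log_q\|\nabla F\|,\qquad \delta(F)=\log_q\frac{\|\nabla F\|_q}{\|\nabla F\|}\in\NN\cup\{\infty\}.
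$$
\end{definition}

Thus the coefficients of $\nabla F$ in degree $i$ have norm at most $q^{\lambda(F)+\delta(F)-i}$. A visible $\alpha$ with $|\alpha|\le k$ has an entry with $\ord\alpha_j\le\kappa$. In characteristic zero, reduced just means $F(0)=0$. In characteristic $p$, a reduced $F$ satisfies $\|F\|_r=r\|\nabla F\|_r$.

\begin{lem}\label{reduce}
Let $H\in\Kx$, and let $H_0$ be the sum of its terms with visible exponents. There is a polynomial $E$, zero in characteristic zero, such that $RH:=H_0+E$ is reduced, $\psi(RH)=\psi(H-H(0))$ on $\cO^n$, and for all $r\ge1$
$$
\|RH\|_r\le\|H-H(0)\|_r,\qquad \|E\|_r\le\|H-H(0)\|_r^{1/p}.
$$
Moreover $\nabla RH=\nabla H+\nabla E$.
\end{lem}

\begin{proof}
Only characteristic $p$ needs an argument. Put $C(\sum b_i\pi^i)=\sum b_{pi}^{1/p}\pi^i$. Then $|C(b)|\le|b|^{1/p}$ and $\psi(bz^p)=\psi(C(b)z)$, because the trace is invariant under Frobenius. A nonconstant term of $H-H_0$ has the form $bx^{p^i\beta}$ with $i\ge1$ and $\beta$ visible. Discard it if $|b|<1$, and replace it by $C^i(b)x^\beta$ otherwise. Let $E$ be the sum of the finitely many new terms. For each of them we have $|b|r^{p^i|\beta|}\ge1$ and $|C^i(b)|r^{|\beta|}\le(|b|r^{p^i|\beta|})^{1/p^i}$, which gives both inequalities. Finally $\nabla H_0=\nabla H$.
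\end{proof}

The next lemma describes what happens when we pass to the residue classes.

\begin{lem}\label{zoom}
Let $F\in\Kx$ with $\nabla F\neq0$. For each $a\in\cA$ let $H_a\in\Kx$ satisfy $\|\nabla H_a-\nabla F(a+\cdot)\|<\|\nabla F\|$, and put $F_a(x)=H_a(\pi x)$. Then
$$
\lambda(F_a)=\lambda(F)-1-\delta(F_a),\qquad\delta(F_a)\le\delta(F),\qquad q^{-n}\sum_a\delta(F_a)\le\frac{\delta(F)}q.
$$
\end{lem}

\begin{proof}
Write $\lambda=\lambda(F)$. The equality follows from $\|\nabla F_a\|_q=q^{-1}\|\nabla H_a\|=q^{\lambda-1}$. Choose $j$ such that the reduction $P$ of $\pi^\lambda\partial_jF$ is nonzero. Then $\deg P\le\delta(F)$. The reduction of $\pi^\lambda\partial_jH_a$ is $P(\bar a+x)$. It has a nonzero term of degree $m_a$, the multiplicity of $P$ at $\bar a$. Hence $\lambda(F_a)\ge\lambda-1-m_a$, that is, $\delta(F_a)\le m_a\le\deg P$. By \cite{DKSS}, the multiplicities of a nonzero polynomial $P$ at the points of $\FF_q^n$ sum to at most $q^{n-1}\deg P$.
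\end{proof}

\begin{lem}\label{linear}
Let $F$ be reduced, with $\delta(F)=0$ and $\lambda=\lambda(F)\ge T$. There is a coordinate vector $\mathbf e_j$ such that, for each $z\in\cO^n$, the function $h\mapsto\psi(F(z+h\mathbf e_j)-F(z))$ is a nontrivial character of $\cM^\lambda$.
\end{lem}

\begin{proof}
The nonconstant coefficients of $\nabla F$ have norm less than $q^\lambda$. So $|\partial_jF|=q^\lambda$ on all of $\cO^n$ for some $j$. Write $F(z+h\mathbf e_j)-F(z)=\sum_{i\ge1}b_ih^i$, so that $|b_1|=q^\lambda$. It suffices to show that $|b_ih^i|<1$ for $i\ge2$ and $h\in\cM^\lambda$.

In characteristic $p$ we have $\|F\|_q=q^{\lambda+1}$, whence $|b_ih^i|\le q^{-(i-1)(\lambda+1)}<1$. In characteristic zero, $\|\nabla F\|_q=q^\lambda$ gives $|ib_i|\le q^{\lambda-i+1}$. Hence $|b_ih^i|\le q^{\ord i-(i-1)(\lambda+1)}$, and $\ord i\le e(i-1)/(p-1)<(i-1)(T+1)$.
\end{proof}

We use Weil's bound in the following form \cite[Theorem 5.38]{LN}. If $P\in\FF_q[t]$ has degree $d$ prime to $p$, then $|\sum_t\chi(P(t))|\le(d-1)\sqrt q$.

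\begin{lem}\label{weil}
Suppose that $\tau=0$. Let $F$ be reduced, with $\lambda(F)=0$ and $1\le\delta=\delta(F)<\sqrt q/4$. Then $\|F\|=1$, $\deg\bar F\le\delta+1$, and
$$
\Big|\int_{\cO^n}\psi(F)\,|dx|\Big|\le\frac{4\delta}{\sqrt q}.
$$
\end{lem}

\begin{proof}
In characteristic $p$ the first two claims follow from $\|F\|_r=r\|\nabla F\|_r$. Let $K=\QQ_p$ and $F=\sum a_\alpha x^\alpha$, and note that $\delta+2<p$. If $|\alpha|<p$, then $|a_\alpha|\le\min(1,p^{\delta+1-|\alpha|})$. If $|\alpha|\ge p$, then $|a_\alpha|\le|\alpha|\,p^{\delta+1-|\alpha|}\le p^{\delta+2-p}<1$. The two claims follow again. In both cases $\bar F$ is nonzero, has no exponent in $p\NN^n$, and has degree at most $d=\delta+1\le\sqrt q$. Also $\chi(z^p)=\chi(z)$.

After renumbering the variables, $\bar F=\sum_iP_i(x')x_1^i$ with $P_j\ne0$ for some $j$ prime to $p$. Let $m$ be maximal with $P_{jp^m}\ne0$, and put
$$
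Q=\sum_{i=0}^m(P_{jp^i})^{p^{m-i}}.
$$
Then $Q\ne0$. Otherwise $m\ge1$ and $P_{jp^m}$ would be a $p$-th power, so $\bar F$ would have an exponent in $p\NN^n$. Since $\deg Q\le d^2$, the proportion of $x'$ with $Q(x')=0$ is at most $d^2/q\le d/\sqrt q$.

Fix any other $x'$, and repeatedly replace terms $bx_1^{pi}$, $i\ge1$, by $b^{1/p}x_1^i$. This does not change $\chi(\bar F)$. The resulting polynomial has all its positive exponents prime to $p$, and its coefficient of $x_1^j$ is $Q(x')^{1/p^m}\neq0$. By Weil's bound the mean over $x_1$ is at most $d/\sqrt q$ in absolute value. The total is at most $2d/\sqrt q\le4\delta/\sqrt q$.
\end{proof}

\section{Oscillatory integrals}

For continuous $f:\cO^n\to K$ and $y\in K$ put
$$
I(y)=\int_{\cO^n}\psi(yf(x))\,|dx|.
$$

\subsection{Van der Corput's Lemma}

For $f\in\Kx$ we consider the condition
\begin{equation}\tag{$V_k$}
\max\{|D^\alpha f(x)|:\ \alpha\text{ visible},\ |\alpha|\le k\}\ge1\quad\text{for all }x\in\cO^n.
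\end{equation}
It holds in particular if $|\partial^\alpha f|\ge1$ on $\cO^n$ for some $\alpha$ with $|\alpha|=k$, which is the hypothesis of \cite{Cl}.

Let $g\in\NN$. Define $c_k(K,g)$ as the supremum of $|y|^{1/k}|I(y)|$ over all $n\ge1$, all $y\in K^\times$, and all $f\in\Kx$ satisfying $(V_k)$ and $\|f-f(0)\|\le q^g$. Define $c_k^*(K,g)$ in the same way, but with $n=1$ and with $(V_k)$ replaced by the condition $|D^kf|\ge1$ on $\cO$. Then $c_k^*\le c_k$ whenever $k\ne0$ in $K$. Finally put
$$
A=\begin{cases}q^{1-1/k}(1+g/k)&\text{if }k\ge2,\\ g\sqrt q&\text{if }k=1,\ g\ge2,\\ 1&\text{if }k=1,\ g\le1.\end{cases}
$$

\begin{theorem}[Optimal van der Corput Lemma]\label{main}
Let $k\ge1$ and $g\ge0$.
\begin{enumerate}
\item If $K=\QQ_p$, then $c_k^*\asymp c_k\asymp A$.
\item If $K$ has characteristic $p$, then $c_k\ll A+q^{\lfloor g/(p-1)\rfloor/k}$. If $p\nmid k$, then
$$c_k^*\asymp c_k\asymp A+q^{\lfloor g/(p-1)\rfloor/k}.$$
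If $p\mid k$, then $c_k^*=\infty$.
\item If $K$ has characteristic zero, then $c_k^*\asymp_Kc_k\asymp_K1+g/k$. More precisely, for $k\ge2$,
$$A\ll c_k^*\le c_k\le11\,(1+\kappa/k)\,q^{(\kappa+\tau)/k}A.$$
\end{enumerate}
\end{theorem}

\begin{remark}
Suppose that $k!\ne0$ in $K$. Multiplying $f$ by $k!$ shows that the best constant under the hypothesis $|f^{(k)}|\ge1$ is $|k!|^{1/k}c_k^*(K,g-\ord k!)$; if $g<\ord k!$, there is no such $f$. Over $\QQ_p$ we have $|k!|^{1/k}\ge1/2$ and $\ord k!<k$. So the theorem also gives the order of the best constant in the exact setting of \cite[Proposition 3.3]{Cl}.
\end{remark}

\subsection{Local models}

A ball of level $l\geq0$ is a set $B=b+\pi^l\cO^n$, where we take the centre $b$ in $\cA+\pi\cA+\dots+\pi^{l-1}\cA$. Its children are the balls $B_a=b+\pi^la+\pi^{l+1}\cO^n$ with $a\in\cA$. Fix $f$ and $y$, put $\Theta=\psi(yf)$, and let $J_B$ be the mean of $\Theta$ over $B$. Thus $|J_B|\le1$, and $J_B$ is the mean of the $J_{B_a}$.

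\begin{definition}
A \emph{system of models} on a ball $B_0$ assigns to each ball $B\subset B_0$ a reduced $F_B\in\Kx$ with $\nabla F_B\ne0$, subject to two conditions. Write $\lambda_B=\lambda(F_B)$ and $\delta_B=\delta(F_B)$.
\begin{enumerate}
\item[(M1)] If $\lambda_B\ge1$ and $a\in\cA$, then $F_{B_a}(x)=H(\pi x)$ for some $H\in\Kx$ with $\|\nabla H-\nabla F_B(a+\cdot)\|<\|\nabla F_B\|$.
\item[(M2)] If $\lambda_B\ge0$, $z\in\cO^n$ and $|h|\le q^{-\lambda_B}$, then
$$\Theta(b+\pi^l(z+h))=\Theta(b+\pi^lz)\,\psi(F_B(z+h)-F_B(z)).$$
\end{enumerate}
\end{definition}

\begin{prop}\label{key}
Every system of models has the following properties.
\begin{enumerate}
\item[(a)] If $\lambda_B\ge T$ and $\delta_B=0$, then $J_B=0$.
\item[(b)] If $\lambda_B>T$, then $|J_B|\le\dfrac{4\delta_B}{q(\lambda_B-T)}$.
\item[(c)] If $\lambda_B\ge\tau$, then $|J_B|\le4\delta_B/\sqrt q$.
\end{enumerate}
\end{prop}

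\begin{proof}
For (a), average over the translations by $\cM^{\lambda_B}\mathbf e_j$, and use (M2) and Lemma \ref{linear}.

We prove (b) by induction on $W=\lambda_B-T\ge1$. By Lemma \ref{zoom} it suffices to show that each child $B'$ satisfies
$$
|J_{B'}|\le4\delta_{B'}/W.
$$
The same lemma gives $W':=\lambda_{B'}-T=W-1-\delta_{B'}$. If $\delta_{B'}=0$, then $J_{B'}=0$ by (a). If $\delta_{B'}\ge W/4$, the inequality is trivial. In the remaining case $W>W'\ge W-2\delta_{B'}>W/2$. The induction hypothesis then gives $|J_{B'}|\le4\delta_{B'}/(qW')\le4\delta_{B'}/W$, since $q\ge2$.

Part (c) follows from (b) unless $\lambda_B=\tau=T=0$. In that case (M2) gives $|J_B|=|\int\psi(F_B)|$. We apply (a) if $\delta_B=0$, the trivial bound if $\delta_B\ge\sqrt q/4$, and Lemma \ref{weil} otherwise.
\end{proof}

\begin{prop}\label{average}
Consider a system of models on $B_0$ with $\delta_{B_0}\le\Delta$. Suppose that $Z\in\ZZ$ is such that $\lambda_B\ge Z+\tau-jk$ whenever $B$ lies $j\ge0$ levels below $B_0$.
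\begin{enumerate}
\item If $2\le k\le\Delta$, then $|J_{B_0}|\le11\,(\Delta/k)\,q^{-(Z+1)/k}$.
\item If $k=1$ and $Z\ge0$, then $|J_{B_0}|\le4\Delta q^{-Z-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $Z<0$, part (1) is trivial. So write $Z=ik+s$ with $i\ge0$ and $0\le s<k$. Balls at depth less than $i$ below $B_0$ have $\lambda_B\ge1$. By Lemma \ref{zoom}, the mean of $\delta_B$ at depth $j\le i$ is therefore at most $\Delta q^{-j}$. Proposition \ref{key}(c) at depth $i$ gives
\begin{equation}\label{e1}
|J_{B_0}|\le4\Delta q^{-i-1/2},
\end{equation}
which proves (2).

Now let $2\le k\le\Delta$. Proposition \ref{key}(b) at depth $i-1$, or the trivial bound if $i=0$, gives
\begin{equation}\label{e2}
|J_{B_0}|\le4(\Delta/k)q^{-i}.
\end{equation}
If $s\ge1$, Proposition \ref{key}(b) at depth $i$ gives
\begin{equation}\label{e3}
|J_{B_0}|\le4\Delta q^{-i-1}/s.
\end{equation}
Put $\sigma=(s+1)/k\in(0,1]$. We must show that $|J_{B_0}|\le11(\Delta/k)q^{-i-\sigma}$. If $\sigma\ln q\le1$, this follows from \eqref{e2}, since $4\exp(1)<11$. Otherwise $q^t/t$ is increasing for $t\ge\sigma$. If $s\ge1$, we then have $q^\sigma/\sigma\le q$ and $1/s\le2/(k\sigma)$, and we use \eqref{e3}. If $s=0$, we have $\sigma=1/k\le1/2$ and $q^\sigma/\sigma\le2\sqrt q$, and we use \eqref{e1}. Both cases give the bound with the constant $8$.
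\end{proof}

\subsection{The upper bounds in Theorem \ref{main}}\label{upper}

Let $f$ satisfy $(V_k)$, $f(0)=0$ and $\|f\|\le q^g$, and let $|y|=q^Y$. In characteristic $p$, if $Y\le g/(p-1)$, the trivial bound gives $|y|^{1/k}|I(y)|\le q^{\lfloor g/(p-1)\rfloor/k}$. So in characteristic $p$ we assume from now on that $Y>g/(p-1)$, that is,
\begin{equation}\label{small}
q^{(Y+g)/p}<|y|.
\end{equation}

Define $F_{\cO^n}=R(yf)$ and, recursively,
$$
F_{B_a}(x)=H(\pi x),\qquad\text{where }H=R\big(F_B(a+\cdot)\big).
$$
By Lemma \ref{reduce}, $\Theta(b+\pi^lz)=\Theta(b)\psi(F_B(z))$ for $z\in\cO^n$, which gives (M2). Condition (M1) is clear in characteristic zero. In characteristic $p$ it holds because, for $\lambda_B\ge1$,
$$
\|\nabla E\|\le\|F_B\|^{1/p}<\|F_B\|=\|\nabla F_B\|.
$$

Put $\Phi_B(x)=F_B(\pi^{-l}x)$. In characteristic zero, $\Phi_B=y(f(b+\cdot)-f(b))$. We claim that in every characteristic
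\begin{equation}\label{inv}
\|\Phi_B\|\le q^{Y+g},\qquad\|\nabla\Phi_B-y\nabla f(b+\cdot)\|<|y|.
\end{equation}
In characteristic $p$ this holds at level $0$ by Lemma \ref{reduce} and \eqref{small}. For the inductive step, note that $\Phi_{B_a}(x)=H(\pi^{-l}x)$ and $F_B(a+\pi^{-l}x)=\Phi_B(\pi^la+x)$. Lemma \ref{reduce} with $r=q^l$ gives $\|\Phi_{B_a}\|\le\|\Phi_B\|$ and
$$
\|\nabla\Phi_{B_a}-\nabla\Phi_B(\pi^la+\cdot)\|\le\|E\|_{q^l}\le q^{(Y+g)/p}<|y|.
$$
The ultrametric inequality now proves \eqref{inv} for $B_a$.

Choose a visible $\alpha$ with $|\alpha|\le k$ and $|D^\alpha f(b)|\ge1$, and choose $j$ with $\ord\alpha_j\le\kappa$. The coefficient of $x^{\alpha-\mathbf e_j}$ in $y\,\partial_jf(b+x)$ is $y\alpha_jD^\alpha f(b)$, of norm at least $q^{Y-\kappa}$. The corresponding coefficient of $\partial_j\Phi_B$ is the same in characteristic zero. In characteristic $p$ it has the same norm, by \eqref{inv} and since $\kappa=0$. Rescaling gives
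\begin{equation}\label{low}
\lambda_B\ge Y-\kappa-lk .
\end{equation}
In particular the $F_B$ form a system of models. If $B$ has level one, then $\|\nabla F_B\|_q=q^{-1}\|\nabla\Phi_B\|\le q^{Y+g-1}$, and so
$$
\delta_B\le g+\kappa+k-1 .
$$

We apply Proposition \ref{average} to each ball of level one, with $Z=Y-k-\kappa-\tau$. For $k\ge2$ we take $\Delta=g+\kappa+k$ and obtain
\begin{equation}\label{final}
|I(y)|\le11\Big(1+\frac{g+\kappa}k\Big)\,q^{1+(\kappa+\tau-1)/k}\,|y|^{-1/k}.
\end{equation}
For $k=1$ we have $\kappa=0$. We take $\Delta=g$, use the trivial bound when $Z<0$, and obtain
\begin{equation}\label{final1}
|I(y)|\le q^\tau\max(1,4g\sqrt q)\,|y|^{-1}.
\end{equation}
In characteristic zero $\kappa/k\le e$. Over $\QQ_p$ we moreover have $p^{\kappa/k}\le k^{1/k}<3/2$ and $p^\tau\le4$. So \eqref{final} and \eqref{final1} prove all the upper bounds, except for (1) and (2) when $k=g=1$.

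In that last case \eqref{final1} suffices if $q\le16$. It also suffices in characteristic $2$, where the second term in (2) is $q$. So let $p$ be odd and $q>16$. We may assume $Y\ge1$. The balls of level $Y$ have $\lambda_B\ge0$ and $\delta_B\le1$, and the mean of $\delta_B$ over them is at most $q^{1-Y}$. Suppose that such a ball has $\lambda_B=0$ and $\delta_B=1$. Then $\bar F_B$ has degree at most $2$ by Lemma \ref{weil}. Its gradient has no zero in $\FF_q^n$, by $(V_1)$ and \eqref{inv}. Hence its linear part is nonzero on the radical of its quadratic part, and $J_B=0$. All other balls of level $Y$ satisfy $|J_B|\le4\delta_B/q$ by Proposition \ref{key}(a) and (b). Thus $|I(y)|\le4|y|^{-1}$. \qed

\subsection{The lower bounds in Theorem \ref{main}}\label{lower}

Here $n=1$. Let $u=(x^q-x)/\pi$, and let $u_m$ be its $m$-th iterate. It maps $\cO$ into $\cO$.

\begin{lem}\label{construct}
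Let $m\ge1$, $k\ge1$ and $1\le N\le q$.
\begin{enumerate}
\item[(a)] We have $\|u_m\|\le q^{2q^{m-1}}$. For $b\in\cO$, the polynomial $u_m(b+\pi^mt)$ lies in $\cO[t]$ and is congruent to $u_m(b)\pm t$ modulo $\pi$. In particular $u_m$ preserves the Haar measure of $\cO$, and $|u_m'|=q^m$ on $\cO$.
\item[(b)] There is $Q\in\cO[v]$ of degree at most $6kN$ such that $|D^kQ|=1$ on $\cO$ and $|Q|\le q^{-k}$ on $N$ residue classes.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The norm bound follows from $\|u_m\|\le q\|u_{m-1}\|^q$. By the binomial theorem, $u(b+\pi^mt)=u(b)+\pi^{m-1}w(t)$ with $w\in\cO[t]$ and $w\equiv-t$. The congruence follows by induction on $m$. It shows that $t\mapsto u_m(b+\pi^mt)$ is an isometry of $\cO$ onto itself.

(b) Let $P\in\cO[v]$ be monic of degree $N$, with $N$ distinct roots modulo $\pi$ in $\FF_q$. Choose $U\in\FF_q[v]$ of degree at most $3k+2$ uniformly at random. For $v\in\FF_q$, the value $D^k(\bar P^kU)(v)$ is a linear form in the $k$-jet of $U$ at $v$. This form is nonzero: it involves $\bar P(v)^kD^kU(v)$ if $\bar P(v)\ne0$, and equals $\bar P'(v)^kU(v)$ otherwise.

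By the Chinese remainder theorem, the $k$-jets of $U$ at up to three distinct points are independent and uniform. By Bonferroni's inequality, $D^k(\bar P^kU)$ has no zero in $\FF_q$ with probability at least
$$
1-1+\tbinom q2q^{-2}-\tbinom q3q^{-3}>0.
$$
Lift such a $U$ to $\cO[v]$, keeping its degree, and put $Q=P^kU$.
\end{proof}

Note that for every real $X\ge1$ there are $m\ge1$ and $1\le N<q$ with $X/2\le Nq^{m-1}\le X$.

\subsubsection*{The bound $c_k^*\gg A$ for $k\ge2$}
The polynomial $f=(x^q-x)^k=\pi^ku^k$ has $\|f\|=1$, and $|D^kf|=1$ on $\cO$. Also $I(y)=1$ for $|y|=q^{k-1}$. Hence $c_k^*\ge q^{1-1/k}$, for every $k\geq1$. This suffices when $g<12k$.

For $g\ge12k$, choose $m$ and $N$ for $X=g/(12k)$, and put $f=\pi^{mk}Q(u_m)$. By Lemma \ref{construct}, $\|f\|\le q^{12kNq^{m-1}}\le q^g$. Expanding $f(b+\pi^mt)$ gives $D^kf(b)\equiv\pm(D^kQ)(u_m(b))$ modulo $\pi$, so $|D^kf|=1$ on $\cO$. Put $\nu=(m+1)k$. The set where $|f|\le q^{-\nu}$ has measure at least $N/q$. Its measure is also the mean of $I(y)$ over $|y|\le q^{\nu-1}$. Since $k\ge2$, the mean of $|y|^{-1/k}$ over that ball is at most $2q^{-(\nu-1)/k}$. Therefore
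$$
c_k^*\ge\tfrac12Nq^{m-1}q^{1-1/k}\ge\frac g{48k}\,q^{1-1/k}.
$$

\subsubsection*{The contribution of $p$-th powers}
Let $s\ge0$ be an integer with $(p-1)s\le g$ and $ps<e$. We claim that, in any characteristic,
\begin{equation}\label{AS}
c_k^*\ge q^{s/k}.
\end{equation}
Since $p\pi^{-ps}\in\cM$, the map $z\mapsto\psi(\pi^{-ps}z^p)$ is a character of $\cO$. It is trivial on $\cM^{s+1}$ but not on $\cM^s$, so it equals $\psi(yz)$ for some $y$ with $|y|=q^s$. Put $f=x^k-y^{-1}\pi^{-ps}x^{pk}$. Then $\|f\|\le q^g$ and $I(y)=1$. As $p$ divides $\binom{pk}k$, we have $|D^kf|=1$ on $\cO$. This proves \eqref{AS}.

In characteristic $p$, \eqref{AS} gives the second term in (2). In characteristic zero it shows that the factors in (3) must grow exponentially with $e$, for fixed $k$ and $q$. If $K$ has characteristic $p$ and $p\mid k$, then $f=x^k$ has $I(\pi^{1-pj})=1$ for all $j$, because $C(\pi^{1-pj})=0$. So $c_k^*=\infty$ in that case.

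\subsubsection*{The case $k=1$}
We have seen that $c_1^*\ge1$, so let $g\ge2$. Choose $m$ with $2q^{m-1}\le g<2q^m$. The phase $f=\pi^mu_m$ has $\|f\|\le q^g$, $|f'|=1$ on $\cO$, and $I(y)=1$ for $|y|=q^{m-1}$. Thus $c_1^*\ge g/(2q)$. This completes (3), and also (1) and (2) for bounded $q$. In characteristic $2$ or $3$, \eqref{AS} gives $c_1^*\ge q^{\lfloor g/2\rfloor}\gg g\sqrt q$. It remains to prove that $c_1^*\gg g\sqrt q$ when $\tau=0$, $p\ge5$ and $q$ is large.

For $a\in\FF_q$ put $S(a)=\sum_t\chi(t^3/3-at)$, and let $\eta$ be the quadratic character. Parseval's identity gives $\sum_a|S(a)|^2=q^2$. Next expand $|S(a)|^2$ with the variables $z\pm h/2$, so that the phase becomes $hz^2+h^3/12-ah$. Evaluating the Gauss sums in $z$ and in $a$ gives
$$
\sum_a\eta(a)|S(a)|^2=q\sum_{h\ne0}\chi(h^3/12)=O(q^{3/2}).
$$
Since $|S(0)|^2\le4q$, for large $q$ some nonsquare $a$ has $|S(a)|\ge\sqrt q/2$. Lift it to $\cO$ and put $\Gamma(z)=z^3/3-az$. Then $|\Gamma'|\ge1$ on all of $K$, and $\gamma=\int_\cO\psi(\Gamma)$ satisfies $|\gamma|\ge1/(2\sqrt q)$.

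The phase $f=\pi\Gamma(u)$ has $\|f\|=q^2$, $|f'|\ge1$ on $\cO$, and $I(1/\pi)=\gamma$. So $c_1^*\ge\sqrt q/2$, which suffices for $g<37$. For $g\ge37$, choose $m$ and $N$ for $X=g/37$. Take $Q$ from Lemma \ref{construct} with $k=1$, and put
$$
f=\pi^{m+1}\Gamma\big(Q(u_m)/\pi\big).
$$
Then $\|f\|\le q^{37Nq^{m-1}}\le q^g$, and $|f'|\ge1$ on $\cO$. As $Q$ maps each residue class isometrically onto a residue class,
$$
I(\pi^{-m-1})=q^{-1}\sum_{b\in\cA}\int_\cO\psi\big(\Gamma(Q(b)/\pi+t)\big)\,|dt|.
$$
If $|Q(b)|=1$, the phase in $t$ has $\lambda=2$ and $\delta=0$, and the integral vanishes by Lemma \ref{linear}. The other integrals, at least $N$ in number, all equal $\gamma$. Hence $c_1^*\ge\frac12Nq^{m-1}\sqrt q\gg g\sqrt q$. Theorem \ref{main} is proved. \qed

\subsection{Polynomial and non-analytic phases}

For polynomials, the degree can replace the Gauss norm.

\begin{cor}\label{poly}
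Let $2\le k\le\Delta$, and suppose that the characteristic of $K$ is zero or larger than $\Delta$. If $f\in K[x_1,\dots,x_n]$ has degree at most $\Delta$ and satisfies $(V_k)$, then
$$
|I(y)|\le11\,(\Delta/k)\,q^{(\kappa+\tau-1)/k}\,|y|^{-1/k}\quad\text{for all }y\ne0.
$$
Over $\QQ_p$ the constant is at most $22\Delta/k$, for all $p$ and $n$.
\end{cor}

\begin{proof}
The polynomials $F_B=y(f(b+\pi^lx)-f(b))$ form a system of models satisfying $\delta_B\le\Delta$ and \eqref{low}. Apply Proposition \ref{average} to $\cO^n$ with $Z=Y-\kappa-\tau$.
\end{proof}

Under the same hypothesis over $\QQ_p$, the several-variable bound of \cite{Wright} gives a constant of the form $C_{\Delta,n}\,p$.

As observed in \cite{Cl}, the existence of $k$ continuous derivatives is of no use over $K$. A uniform Taylor expansion, on the other hand, is enough.

\begin{theorem}\label{smooth}
Let $k\ge1$, and suppose that the characteristic of $K$ is zero or larger than $k$. Let $\rho=q^{-l_0}\le1$. Let $f_\alpha:\cO^n\to K$, for $|\alpha|\le k$, be functions with $f_0=f$ such that, for all $x\in\cO^n$, $|h|\le\rho$ and $|\alpha|\le k$,
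\begin{equation}\label{taylor}
\Big|f_\alpha(x+h)-\sum_{|\beta|\le k-|\alpha|}\tbinom{\alpha+\beta}\alpha f_{\alpha+\beta}(x)h^\beta\Big|\le q^{-\kappa-1}|h|^{k-|\alpha|}.
\end{equation}
If $\max_{1\le|\alpha|\le k}|f_\alpha(x)|\ge1$ for all $x\in\cO^n$, then
$$
|I(y)|\le11\,q^{(\kappa+\tau-1)/k}\rho^{-1}|y|^{-1/k}\quad\text{for all }y\ne0.
$$
\end{theorem}

\begin{proof}
Let $|y|=q^Y$. For $B$ of level $l\ge l_0$ and $z\in\cO^n$ put
$$
H_z(x)=y\sum_{1\le|\alpha|\le k}f_\alpha(b+\pi^lz)(\pi^lx)^\alpha,\qquad F_B=H_0.
$$
Then $F_B$ is reduced, $\delta_B\le k-1$, and $\|\nabla F_B\|\ge\varepsilon:=q^{Y-\kappa-lk}$. Comparing coefficients by means of \eqref{taylor} gives
$$
\big\|H_z-\big(F_B(z+\cdot)-F_B(z)\big)\big\|<\varepsilon.
$$
Since $F_{B_a}(x)=H_a(\pi x)$, this proves (M1).

Now let $0<|h|\le q^{-\lambda_B}\le1$. By the last inequality, and by \eqref{taylor} for $\alpha=0$, the increments
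$$
yf(b+\pi^l(z+h))-yf(b+\pi^lz)\quad\text{and}\quad F_B(z+h)-F_B(z)
$$
both differ from $H_z(h)$ by less than $\varepsilon|h|\le1$. This proves (M2).

Apply Proposition \ref{average} to each ball of level $l_0$, with $Z=Y-\kappa-\tau-l_0k$. Take $\Delta=k$ if $k\ge2$. If $k=1$, take $\Delta=0$, and use the trivial bound when $Z<0$.
\end{proof}

In one variable, \eqref{taylor} holds for some $\rho$ whenever $f$ is $C^k$ in the sense of Schikhof \cite{Sch}, that is, has continuous divided differences up to order $k$. Over $\QQ_p$ and $\FF_q((t))$ the constant is again optimal up to an absolute factor. Indeed, the function equal to $(x-b)^k$ on each ball $b+\pi^{l_0}\cO$ satisfies the hypotheses, and has $I(y)=1$ for $|y|=\rho^{-k}/q$.

\subsection{Manifolds of finite type and singular Fourier transforms}

Let $M\subset K^n$ be a $K$-analytic manifold of dimension $d$ with its induced measure, as in \cite{Cl}. Let $\mu_S$ be the restriction of this measure to a compact open subset $S$. Then $\mu_S$ is a finite sum of multiples of push-forwards of the Haar measure under charts $\phi:\cO^d\to M$ given by convergent power series.

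We say that $M$ has \emph{type at most $k$} if, for each nonzero $v\in K^n$, the differential of $z\mapsto v\cdot z$ on $M$ vanishes to order less than $k$ at every point. In a chart, this means that for each $v\ne0$ and each $x$ there is a visible $\alpha$ with $|\alpha|\le k$ and $v\cdot D^\alpha\phi(x)\ne0$. The condition used in \cite{Cl}, namely $v\cdot\partial^\alpha\phi(x)\ne0$ for some $0<|\alpha|\le k$, implies ours. The two agree in characteristic zero or larger than $k$, and the next theorem is proved in \cite{Cl} under such a restriction on the characteristic.

\begin{theorem}\label{decay}
Let $K$ have any characteristic, and let $M$ have type at most $k$. There is a constant $c$ such that
$$
|\widehat\mu_S(y)|=\Big|\int\psi(y\cdot z)\,d\mu_S(z)\Big|\le c\,|y|^{-1/k}\quad\text{for all nonzero }y\in K^n.
$$
\end{theorem}

\begin{proof}
Fix a chart $\phi$. By compactness there is $\varepsilon\in K^\times$ such that $v\cdot\phi/\varepsilon$ satisfies $(V_k)$ for every $v$ with $|v|=1$. The Gauss norms of these series are bounded. Write $y=wv$ with $w\in K^\times$ and $|v|=1$, and apply Theorem \ref{main} to $v\cdot\phi/\varepsilon$ with the parameter $\varepsilon w$.
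\end{proof}

Visibility cannot be dropped. In characteristic $p$ no open piece of the curve $(x,x^p)$ lies in a line. Yet $\int_\cO\psi(y_1x+y_2x^p)\,|dx|=1$ whenever $y_1=-C(y_2)$.

\section{Restriction of the Fourier transform}

Hickman and Wright \cite{HW} proved the following form of the Stein--Tomas theorem over any non-archimedean local field. Let $0<b\le a<n$. Let $\mu$ be a finite measure on $K^n$ which gives mass $O(\rho^a)$ to balls of radius $\rho$, and which satisfies $\widehat\mu(y)=O(|y|^{-b/2})$. Then $\|\widehat h\|_{L^2(\mu)}\ll_\mu\|h\|_{L^r(K^n)}$ for
$$
1\le r\le\frac{4(n-a)+2b}{4(n-a)+b}.
$$

\begin{theorem}\label{restr}
Let $K$ have any characteristic. Let $M\subset K^n$ have dimension $1\le d<n$ and type at most $k$, and let $S\subset M$ be compact and open. Then
$$
\|\widehat h\|_{L^2(\mu_S)}\ll_S\|h\|_{L^r(K^n)}\qquad\text{for }1\le r\le\frac{2k(n-d)+2}{2k(n-d)+1}
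$$
and all Schwartz--Bruhat functions $h$.
\end{theorem}

\begin{proof}
Since $d<n$, we have $k\ge2$. By Theorem \ref{decay}, the result just quoted applies with $a=d$ and $b=2/k$.
\end{proof}

\begin{remark}
The range in \cite{Cl} is $r\le2nk/(2nk-1)$. In characteristic zero or larger than $k$, the larger range above already follows by combining \cite{Cl} and \cite{HW}; what is new here is the case of small characteristic. For hypersurfaces the range is optimal when $k\ne0$ in $K$. To see this, take the hypersurface $z_n=z_1^k$, and let $\widehat h$ be the characteristic function of $\{z\in\cO^n:|z_1|\le\rho,\ |z_n|\le\rho^k\}$. Letting $\rho\to0$ forces $(k+1)(1-1/r)\le1/2$. We make no claim of optimality in higher codimension.
\end{remark}

\end{document}
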